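\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,esint}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\VMO}{\mathrm{VMO}}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Dahlberg's theorem for non-divergence form operators]{Dahlberg's theorem for non-divergence form operators with measurable coefficients:\\ exceptional sets and solvability on almost every domain}
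\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{non-divergence form elliptic operators, elliptic measure, adjoint solutions, Dirichlet problem}
\thanks{2020 {\it Mathematics Subject Classification} 35J25, 42B37}

\begin{document}

\begin{abstract}
Let $\cL=A:\nabla^2$ be uniformly elliptic, with coefficients that are only bounded and measurable. We prove that there is a single set $Z$ of Lebesgue measure zero such that, on every Lipschitz domain, elliptic measure and surface measure are mutually absolutely continuous outside $Z$. Conversely, for every null set there is an operator, arbitrarily close to the Laplacian, whose elliptic measure is singular on that set for all Lipschitz domains at once. We also solve the Dirichlet problem with $L^p$ data, $p$ large, on almost every translate of a Lipschitz domain, with a loss of exponent in the non-tangential maximal estimate. For $\VMO$ coefficients and $C^1$ domains, every $p>1$ is allowed and the loss is arbitrarily small. None of these results assumes a Carleson condition.
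\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Dahlberg \cite{D1}, harmonic measure and surface measure have the same null sets on the boundary of a Lipschitz domain. This is false for variable coefficients, both in divergence form \cite{CFK} and in non-divergence form \cite{MMS}, and much work has gone into conditions on the coefficients which restore it. Here we consider non-divergence form operators with no such condition, and we determine the sets on which Dahlberg's theorem can fail.

Our operators are $\cL=a^{ij}(X)\partial_{ij}=A:\nabla^2$ on $\R^n$, $n\ge2$, where $A$ is measurable and symmetric, and
\begin{equation}\label{E:ell}
\lambda\,\Id\le A(X)\le\lambda^{-1}\Id .
\end{equation}
For a bounded Lipschitz domain $D$ we study the problem
\begin{equation}\label{E:pde}
\cL u=0\quad\text{in }D,\qquad u=g\quad\text{on }\partial D .
\end{equation}
In this generality one has to work with limits of classical solutions, as in \cite{CEF}. Different approximations of $A$ may have different limits \cite{Nad}, \cite{Sa}, so we keep track of the approximation.

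\begin{definition}[Good solutions]
Let $A_m$ be smooth symmetric matrices which satisfy \eqref{E:ell} and converge to $A$ almost everywhere. The sequence is \emph{admissible} if, for every Lipschitz domain $D$ and every $g\in C(\partial D)$, the solutions of \eqref{E:pde} for $\cL_m=A_m:\nabla^2$ converge uniformly. The limit $u_g$ is the \emph{good solution}, and the \emph{elliptic measure} $\omega^X$ is defined by $u_g(X)=\int g\,d\omega^X$.
\end{definition}

Every approximating sequence has an admissible subsequence (Lemma \ref{L:limit}). We fix an arbitrary admissible sequence for the whole paper. If \eqref{E:pde} has a solution in $W^{2,n}_{loc}(D)\cap C(\overline D)$, then by the Alexandrov--Bakelman--Pucci (ABP) estimate it equals $u_g$. So no choice is involved for coefficients of small $\BMO$ norm, which is the setting of \cite{R1}, \cite{R2} and \cite{DW}.

\begin{definition}[$L^p$ Dirichlet problem]
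Let $\sigma$ be surface measure, and let $Nu(Q)$ be the supremum of $|u|$ over a non-tangential cone $\Gamma(Q)$. We say that $\mathcal D_p$ holds if $\|Nu_g\|_{L^p(\sigma)}\le C\|g\|_{L^p(\sigma)}$ for all $g\in C(\partial D)$.
\end{definition}

For divergence form operators, $\mathcal D_p$ is known under Carleson conditions on the difference of two matrices \cite{D2}, \cite{FKP}, or on the oscillation of one \cite{KP}, \cite{DPP}. Rios \cite{R1}, \cite{R2} carried the $A_\infty$ results over to non-divergence form. Dindo\v s and Wall \cite{DW} then obtained $\mathcal D_p$ for a prescribed $p$, when the Carleson norm and the Lipschitz constant are small. More recently, David, Gloria, Mayboroda and Qi \cite{DGMQ} showed, in divergence form, that the oscillation condition can be replaced by sufficiently fast periodic homogenization on Whitney cubes. These theorems, and the counterexamples too, concern coefficients adapted to one given boundary.

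We ask two questions about an arbitrary operator. The first is how widespread singularity can be. Could one operator, for instance, have singular elliptic measure on every ball? Theorem \ref{T:null} says that all failure of absolute continuity, on all Lipschitz domains, takes place inside one Lebesgue null set. Theorem \ref{T:converse} says that nothing more can be said about the size of this set. Together they identify the families of domains on which an operator can be singular.

The second question is how much of the $L^p$ theory survives when the Carleson condition is dropped. Theorem \ref{T:translate} gives a Poisson kernel in $L^{1+\epsilon}$ on almost every translate of a Lipschitz domain. For small $\BMO$ norm and small Lipschitz constant it gives any prescribed exponent. This is a version of the solvability theorem of \cite{DW} with no Carleson hypothesis.

The reason behind these results is that a weak form of the Kenig--Pipher condition holds automatically at almost every point. The averages of $A$ with respect to a positive adjoint solution $W$ form a bounded martingale, so their increments are square summable almost everywhere. The Green's function is $W$ times a H\"older continuous function, and therefore sees $A$ only through these averages.

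Averaging $A$ against an adjoint solution is the classical recipe of homogenization \cite{PV}. Carleson estimates for the quotient of the Green's function by the distance to the boundary appear, in divergence form, in \cite{DLM}, \cite{BTZ} and \cite{FLM}. Our treatment of tangential terms follows \cite{KP}, and the use of powers adapted to the exponent follows \cite{DPP}.

Section 2 contains the definitions, section 3 the results, and section 4 the background material. The three theorems are proved in sections 5, 6 and 7. The proofs rest on three lemmas, which are established in sections 8, 9 and 10.

\section{Basic definitions}

We write $w(E)=\int_Ew$ and $n'=n/(n-1)$. Let $\varrho_A(r)$ be the supremum of $\fint_B|A-\fint_BA|$ over balls of radius at most $r$. Then $A\in\BMO_\varrho$ means that $\varrho_A(r)\le\varrho$ for some $r>0$, and $A\in\VMO$ means that this holds for all $\varrho>0$.

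A \emph{Lipschitz domain} with constant $L$ is a bounded connected open set $D$ whose boundary is covered by finitely many cylinders, called charts. In each of them, after a rotation, $D$ is the region above the graph of an $L$-Lipschitz function $\phi:\R^{n-1}\to\R$. We set $\delta(X)=\dist(X,\partial D)$, $\Delta_r(Q)=B_r(Q)\cap\partial D$ and $T_r(Q)=B_r(Q)\cap D$. A \emph{Carleson measure} on $D$ gives mass at most $Cr^{n-1}$ to each $T_r(Q)$, $Q\in\partial D$.

Fix a pole $X_0\in D$ and put $\omega=\omega^{X_0}$. By Harnack's inequality, its null sets do not depend on $X_0$. The \emph{Poisson kernel} $k$ is the density of the absolutely continuous part of $\omega$.

An \emph{adjoint solution} is a function $w\in L^1_{loc}$ with $\int w\,\cL\varphi=0$ for all test functions $\varphi$. Let $W_m$ be a positive adjoint solution for $\cL_m$ in $B_m(0)$ with $W_m(B_1(0))=1$, for example a multiple of a Green's function with a distant pole. By Lemma \ref{L:adj} below, a subsequence converges weakly in $L^{n'}_{loc}(\R^n)$. We pass to this subsequence and call the limit $W$. Let $\gamma\in(0,1)$ be the exponent in Lemma \ref{L:adj}.

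\begin{definition}
For $B=B_r(Y)$ let
\[
\alpha(B)=\alpha(Y,r)=\min_M\ \sup_\eta\ \frac1{W(B)}\Big|\int(A-M)\,\eta\,W\Big| .
\]
Here $M$ ranges over the constant symmetric matrices satisfying \eqref{E:ell}, and $\eta$ over the functions supported in $\overline B$ with $|\eta(X)-\eta(X')|\le(|X-X'|/r)^\gamma$. Set
\[
S_r(Y)^2=\int_0^r\alpha(Y,t)^2\,\frac{dt}t,\qquad Z=\{Y\in\R^n:S_1(Y)=\infty\}.
\]
For $X\in D$ we write $\alpha_D(X)=\alpha(X,\delta(X)/2)$.
\end{definition}

The function $\alpha$ is bounded, and it is continuous because translations and dilations are continuous in $L^1$. The set $Z$ does not depend on any domain.

\section{Main results}

In the first theorem $A$ is any measurable symmetric matrix satisfying \eqref{E:ell}.

\begin{theorem}\label{T:null}
The set $Z$ has Lebesgue measure zero, and the following hold for every Lipschitz domain $D$.
\begin{enumerate}[(i)]
\item The measures $\omega$ and $\sigma$ are mutually absolutely continuous on $\partial D\setminus Z$.
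\item If $\alpha_D(X)^2\,dX/\delta(X)$ is a Carleson measure, then $\omega\in A_\infty(d\sigma)$, and $\mathcal D_p$ holds for some $p<\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:converse}
Let $E\subset\R^n$ have Lebesgue measure zero, and let $0<\epsilon<1$. There is a Borel set $F$ such that the operator with matrix $A=\Id+\epsilon\one_F\,e_1\otimes e_1$ has the following property. On every Lipschitz domain $D$, the Poisson kernel vanishes $\sigma$-almost everywhere on $E\cap\partial D$.
\end{theorem}

\begin{corollary}\label{C:main}
\begin{enumerate}[(i)]
\item Let $\mathcal F$ be a family of Lipschitz domains. There is an operator with $\omega\perp\sigma$ on every $D\in\mathcal F$ if and only if some Lebesgue null set contains $\sigma$-almost all of $\partial D$ for every $D\in\mathcal F$.
\item For any operator and almost every $X\in\R^n$, we have $\sigma\ll\omega$ on every ball centered at $X$.
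\item Let $n\ge3$. For any operator and almost every orientation, we have $\sigma\ll\omega$ on every cube with that orientation. This is false for $n=2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) combines the two theorems. By the spherical maximal theorem \cite{St}, \cite{Bo}, for almost every $X$ all spheres centered at $X$ meet $Z$ in a set of surface measure zero. For $n\ge3$ the same holds for all hyperplanes with a given normal, for almost every normal \cite{Fa}. This gives (ii) and the first claim in (iii). For $n=2$, apply Theorem \ref{T:converse} to a Besicovitch null set containing a line in every direction.
\end{proof}

For $v\in\R^n$, let $\omega_v$ be the elliptic measure of $D+v$ with pole $X_0+v$, translated back to $\partial D$. Let $k_v$ be its Poisson kernel.

\begin{theorem}\label{T:translate}
Let $D$ be a Lipschitz domain with constant $L$.
\begin{enumerate}[(i)]
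\item For almost every $v$ we have $d\omega_v=k_v\,d\sigma$. There is $\epsilon=\epsilon(n,\lambda,L)>0$ such that, for every ball $B$,
\begin{equation}\label{E:moments}
\int_B\int_{\partial D}\big(k_v^{1+\epsilon}+k_v^{-\epsilon}\big)\,d\sigma\,dv<\infty .
\end{equation}
\item For any $\epsilon\in(0,\infty)$ there is $\varrho=\varrho(n,\lambda,\epsilon)>0$ such that \eqref{E:moments} holds with this $\epsilon$ whenever $L\le\varrho$ and $A\in\BMO_\varrho$.
\end{enumerate}
In either case, for almost every $v$, the solutions in $D+v$ satisfy
\begin{equation}\label{E:loss}
\|Nu_g\|_{L^{p_1}(\sigma)}\le C(v,p_1)\|g\|_{L^{p_2}(\sigma)},\qquad 1\le p_1<\infty,\quad p_2=(1+1/\epsilon)^2p_1 .
\end{equation}
\end{theorem}

\begin{remark}
If $A\in\VMO$ and $D$ is a $C^1$ domain, then (ii) applies to every $\epsilon$. Hence \eqref{E:loss} holds for all $1\le p_1<p_2<\infty$ on almost every translate. We do not claim the endpoint $p_1=p_2$.
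\end{remark}

\begin{remark}
Theorem \ref{T:null} alone gives only $\sigma\ll\omega_v$ for almost every $v$, since $\omega_v$ might charge $Z$. Excluding this needs a separate argument, and we do not claim $\omega\ll\sigma$ in parts (ii) and (iii) of Corollary \ref{C:main}.
\end{remark}

\begin{remark}
By \eqref{E:alpha} below, Theorem \ref{T:null}(ii) covers the oscillation condition of \cite{R2} and \cite{DW}, with no smallness of any kind. The quantity $\alpha$ can also be small where $A$ oscillates strongly. Suppose, for example, that the $A_m$ are independent of the last variable. Then $W$ and $S_r$ can be taken independent of it too. Lemma \ref{L:square} and \eqref{E:logk} then give the $A_\infty$ property locally on any Lipschitz graph in that direction.
\end{remark}

\begin{remark}
When good solutions are not unique, $Z$ may depend on the admissible sequence. For small $\epsilon$, the operator in Theorem \ref{T:converse} has unique strong solutions. The families in Corollary \ref{C:main}(i) are those whose surface measures are exceptional in the sense of Fuglede \cite{Fu}.
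\end{remark}

\section{Notation and technical preliminaries}

The constants in $\ls$ and $\approx$, and those called $C$, $c$ or $K$, depend only on $n$, $\lambda$, $L$ and on any exponent or number of derivatives involved. Constants $C_D$ may also depend on $D$ and $X_0$. We work at scales below a radius $r_0=r_0(D,X_0)$, which we decrease when necessary.

The next two lemmas are known. They are stated for smooth $A$, and their constants do not depend on the smoothness. See \cite{FS} for Lemma \ref{L:adj}(a), and \cite{B}, \cite{FGMS}, \cite{EK} for the rest.

\begin{lemma}\label{L:adj}
Let $B$ be a ball of radius $r$, and let $w>0$ and $v\ge0$ be adjoint solutions in $4B$. Then, for some $\gamma=\gamma(n,\lambda)\in(0,1)$,
\begin{enumerate}[(a)]
\item $w(B)\ls w(\frac12B)$ and $\big(\fint_Bw^{n'}\big)^{1/n'}\ls\fint_Bw$;
\item $\sup_B(v/w)+r^\gamma[v/w]_{C^\gamma(B)}\ls\inf_B(v/w)$.
\end{enumerate}
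\end{lemma}

Let $G=G(X_0,\cdot)\ge0$ be the Green's function of $D$. Let $X_r(Q)$ be a point of $T_r(Q)$ with $\delta\approx r$.

\begin{lemma}\label{L:bdry}
There is $\gamma'=\gamma'(n,\lambda,L)>0$ such that, for $Q\in\partial D$ and $s\le r\le r_0$:
\begin{enumerate}[(a)]
\item $\omega^X(\Delta_{2r}(Q))\gs1$ for $X\in T_r(Q)$;
\item if $u\ge0$ is a solution in $T_{2r}(Q)$ vanishing continuously on $\Delta_{2r}(Q)$, then $u(X)\ls(\delta(X)/r)^{\gamma'}u(X_r(Q))$ in $T_r(Q)$;
\item $\omega(\Delta_{2r}(Q))\approx\omega(\Delta_r(Q))\approx r^{-2}G(B_{\delta(X)/8}(X))$ if $\delta(X)\approx|X-Q|\approx r$, and $\omega(\Delta_{r_0}(Q))\ge1/C_D$;
\item $\omega^{X_r(Q)}(\Delta_s(Q))\approx\omega(\Delta_s(Q))/\omega(\Delta_r(Q))$;
\item $|u_g(X)|\le C_D\sum_{j\ge0}2^{-j\gamma'}\fint_{\Delta_{2^j\delta(X)}(Q)}|g|\,d\omega$ for $X\in\Gamma(Q)$.
\end{enumerate}
\end{lemma}

We now return to measurable $A$.

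\begin{lemma}\label{L:limit}
Every approximating sequence has an admissible subsequence. For an admissible sequence, $\omega_v$ is weakly continuous in $v$, and $W$ satisfies Lemma \ref{L:adj}(a) on all balls. For each $D$ and $X_0$ there is $0\le G\in L^{n'}(D)$ with
\begin{equation}\label{E:green}
\int_DG\,\cL\varphi=\int_{\partial D}\varphi\,d\omega-\varphi(X_0),\qquad\varphi\in C^2(\R^n).
\end{equation}
Lemma \ref{L:adj}(b) holds for $G/W$ when $4B\subset D\setminus\{X_0\}$, and Lemma \ref{L:bdry}(c) and (e) hold.
\end{lemma}

\begin{proof}
In a bounded open set with an exterior cone condition, the solutions for $\cL_m$ with given polynomial data $g$ are uniformly H\"older continuous up to the boundary \cite[Corollary 9.29]{GT}. Choose a subsequence along which they converge whenever $g$ is a monomial and the set is the interior of a finite union of dyadic cubes.

Given $D$ and $s>0$, choose such a set $D'$ with $\{\delta>s\}\subset D'\subset D$. We have $|u_m-g|\le C_{D,g}\,s^c$ on $\overline D\setminus D'$. By the maximum principle, the solutions in $D$ and in $D'$ differ by at most $C_{D,g}\,s^c$. So $u_m$ is a Cauchy sequence, and the density of polynomials gives admissibility. The same comparison in $(D+v)\cap(D+v')$ gives continuity in $v$.

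By the ABP estimate the Green's functions $G_m$ are bounded in $L^{n'}(D)$. Let $G$ be a weak subsequential limit. Since $A_m\to A$ in $L^n(D)$, we obtain \eqref{E:green}. By Lemma \ref{L:adj}(b), a subsequence of $G_m/W_m$ converges locally uniformly in $D\setminus\{X_0\}$, and the limit is $G/W$. The remaining estimates pass to the limit by lower semicontinuity and doubling.
\end{proof}

In particular $W$ is an $A_\infty$ weight \cite{CF}. By the H\"older and John--Nirenberg inequalities, for balls $B\subset B'$ of comparable radii $r$ and $r'$,
\begin{equation}\label{E:alpha}
\alpha(B)\ls\Big(\fint_B\Big|A-\fint_BA\Big|^n\Big)^{1/n}\ls\varrho_A(Cr),\qquad\alpha(B)\ls\alpha(B').
\end{equation}

\begin{lemma}\label{L:weight}
Let $\mu$ be a doubling measure in a Euclidean ball, and put $\mu_B=\mu(B)/|B|$. Suppose that $0\le k\,dx\le\mu$ and that $\fint_B|\log(k/\mu_B)|\ls1$ for all smaller balls $B$. Then $\mu$ is locally an $A_\infty$ weight. In particular, for some $\epsilon>0$, its density $w$ satisfies $\fint_B(w/\mu_B)^{1+\epsilon}+\fint_B(w/\mu_B)^{-\epsilon}\ls1$ whenever $2B$ lies in the given ball.
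\end{lemma}

\begin{proof}
By Chebyshev's inequality, $k\gs\mu_B$ on three quarters of $B$. Hence $\mu(E)\gs\mu(B)$ whenever $E\subset B$ and $|E|\ge|B|/2$. For doubling measures this is one of the equivalent forms of the $A_\infty$ condition \cite{CF}.
\end{proof}

Finally we fix notation in a chart. Boundary points are written $\hat x=(x,\phi(x))$. Here $x$ ranges over a compact part of the base of the chart, and these parts cover $\partial D$. We identify $\omega$ with its projection to $\R^{n-1}$ and take $k$ to be a density with respect to $dx$. Balls in $\R^{n-1}$ are denoted $\Delta(x,r)$, and
\[
\theta(x,r)=\frac{\omega(\Delta(x,r))}{|\Delta(x,r)|}.
\]
If $\tau\ge0$ is $1$-Lipschitz and bounded by the radius of a ball $\Delta$, then
\begin{equation}\label{E:fubini}
\int_{\Delta\cap\{\tau>0\}}\theta(x,\tau(x))\,dx\ls\omega(2\Delta\cap\{\tau>0\}).
\end{equation}
This follows from doubling and Fubini's theorem, since $\tau\approx\tau(x)$ on $\Delta(x,\tau(x)/2)$.

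We flatten the boundary with the Ne\v cas--Kenig--Stein map (see \cite{KP}, \cite{DPP})
\[
\Phi(x,t)=\big(x,(1+C_nL)t+\zeta_t*\phi(x)\big),\qquad y=(x,t)\in\R^n_+,
\]
where $\zeta_t$ is a standard mollifier. It is a bi-Lipschitz diffeomorphism onto the region above the graph, and $\delta(\Phi(x,t))\approx t$. The function $\beta(y)=t\sup_{B_{t/2}(y)}|\nabla^2\Phi|$ satisfies
\begin{equation}\label{E:beta}
\beta\le C_nL,\qquad\fint_{\Delta(x_0,r)}\int_0^r\beta^2\,\frac{dt}t\,dx\le C_nL^2 .
\end{equation}
All errors will be measured by the bounded function
\[
\ba(y)=\alpha_D(\Phi(y))+\beta(y).
\]
By \eqref{E:alpha},
\begin{equation}\label{E:cone}
\ba(x,t)\ls\alpha(\hat z,Kt)+\beta(x,t)\qquad\text{if }|x-z|\le t .
\end{equation}

\section{Proof of Theorem \ref{T:null}}

The proof uses two lemmas, which are proved in sections 8 and 9. The first concerns the coefficients alone.

\begin{lemma}\label{L:square}
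For every ball $B\subset\R^n$ of radius $r$, we have $\fint_BS_r^2\ls\varrho_A(Cr)^2\ls1$.
\end{lemma}

The second bounds the logarithm of the density of $\omega$, averaged at an arbitrary Lipschitz height.

\begin{lemma}\label{L:entropy}
Let $\Delta=\Delta(x_0,r)$ with $r\le r_0$, and let $\tau:\R^{n-1}\to(0,r]$ be $1$-Lipschitz. Then
\begin{equation}\label{E:entropy}
\fint_\Delta\Big|\log\frac{\theta(x,\tau(x))}{\theta(x_0,r)}\Big|\,dx\ls1+\fint_{2\Delta}\int_{\tau(x)}^r\ba(x,t)^2\,\frac{dt}t\,dx .
\end{equation}
\end{lemma}

Lemma \ref{L:square} shows that $|Z|=0$. To prove (i), let $F$ be a compact subset of the base of a chart such that $S_1(\hat z)\le T<\infty$ for $z\in F$. By inner regularity, it suffices to show that $\omega(F)=0$ if and only if $|F|=0$.

Let $x_0\in F$, let $r$ be small, and take $\tau=\min\{r,s+\dist(\cdot,F)\}$ with $0<s<r$. If $\tau(x)<t<r$, then \eqref{E:cone} holds with $z$ a point of $F$ nearest to $x$. Together with \eqref{E:beta}, this bounds the right side of \eqref{E:entropy} by a constant $C_T$ independent of $x_0$, $r$ and $s$.

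Suppose that $\omega(F)=0$. Then $\theta(x,s)\to0$ as $s\to0$ for almost every $x\in F$. Since $\tau=s$ on $F$, Fatou's lemma gives $|F\cap\Delta|=0$. Hence $|F|=0$.

Suppose that $|F|=0$. Letting $s\to0$ and using doubling, we get
\[
\fint_\Delta\log\frac{\theta(x,\dist(x,F))}{\theta(x_0,r)}\,dx\ge-C_T-C .
\]
By Jensen's inequality and \eqref{E:fubini}, it follows that $\omega(2\Delta\setminus F)\ge c_T\,\omega(2\Delta)$. This holds for every $x_0\in F$ and all small $r$. So $F$ has no point of $\omega$-density one, and $\omega(F)=0$. This proves (i).

Next take $\tau\equiv s$ in \eqref{E:entropy} and let $s\to0$. Fatou's lemma and \eqref{E:cone} give
\begin{equation}\label{E:logk}
\fint_\Delta\Big|\log\frac{k}{\theta(x_0,r)}\Big|\ls1+\fint_{2\Delta}\int_0^r\ba^2\,\frac{dt}t\,dx\ls1+\fint_{2\Delta}S_{Kr}(\hat x)^2\,dx .
\end{equation}
Under the hypothesis of (ii), the middle expression is bounded uniformly in $\Delta$. Then $\omega\in A_\infty(d\sigma)$ by Lemma \ref{L:weight}. Lemma \ref{L:bdry}(e) bounds $Nu_g$ by the maximal function $M_\omega g$, which is bounded on $L^p(\sigma)$ for large $p$ \cite{CF}. \qed

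\section{Proof of Theorem \ref{T:converse}}

We may assume that $E$ is a Borel set. We construct open sets $U_1\supset U_2\supset\dots\supset E$, starting with any $U_1$ of finite measure. Let $K=100n$, and let $\mathcal W_j$ be the family of maximal dyadic cubes $R$ with $\dist(R,U_j^c)\ge K\ell(R)$. These cubes partition $U_j$, and
\begin{equation}\label{E:whitney}
K\ell(R)\le\dist(Y,U_j^c)\le3K\ell(R),\qquad Y\in R\in\mathcal W_j .
\end{equation}
The measure $\sum_{R\in\mathcal W_j}|R|^{-1}\one_R\,dY$ is locally finite on $U_j$ and vanishes on $E$. By outer regularity we can choose $U_{j+1}$ so that
\begin{equation}\label{E:sparse}
|U_{j+1}\cap R|\le2^{-j}|R|,\qquad R\in\mathcal W_j .
\end{equation}
Let $F_j$ be the union of the closed balls of radius $\ell(R)/4$ concentric with the cubes $R\in\mathcal W_j$. Put $F=\bigcup_j(F_j\setminus U_{j+1})$. Then $\one_F=\one_{F_j}$ on $U_j\setminus U_{j+1}$.

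Suppose that the conclusion fails for some $D$, and let $k$ be the density with respect to $\sigma$. There is then a point $Q\in E\cap\partial D$, which we take to be the origin, with two properties. First, $D$ has a tangent half-space $\mathbb H$ at $Q$. Second, the measures $r^{1-n}\omega(r\,\cdot)$ converge weakly to $k_0\mathcal H^{n-1}|_{\partial\mathbb H}$ as $r\to0$, where $0<k_0<\infty$. We blow up along $r_j=\frac12\dist(0,U_j^c)$, which tends to zero because $|U_j|\to0$.

By \eqref{E:whitney}, the cubes of $\mathcal W_j$ meeting $B_{r_j}(0)$ have side lengths between $r_j/(3K)$ and $3r_j/K$. By \eqref{E:sparse}, along a subsequence, $\one_F(r_j\cdot)\to\one_{F_\infty}$ in $L^1(B_1(0))$. Here $F_\infty$ is a finite union of disjoint closed balls of radius at most $1/100$, and each point of $B_1(0)$ is within $3/100$ of one of their centers. In particular one of these balls, say $B$, lies in $\mathbb H\cap B_{0.9}(0)$.

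Extend $G$ by zero and set $G_j=r_j^{-1}G(r_j\cdot)$. On a Whitney ball at distance about $t$ from $\partial D$, Lemma \ref{L:limit} bounds the $L^{n'}$ norm of $G$ by $Ct$ times the elliptic measure of a nearby surface ball of radius $t$. Summing over these balls gives
\[
\|G\|_{L^{n'}(T_r(0))}\ls r\,\omega(\Delta_{Cr}(0))=O(r^n).
\]
Hence $G_j$ is bounded in $L^{n'}(B_1(0))$, and a subsequence converges weakly to a function $G_\infty$ vanishing outside $\mathbb H$. Write $\triangle$ for the Laplacian. From \eqref{E:green},
\[
\int G_\infty\big(\triangle\varphi+\epsilon\one_{F_\infty}\partial_{11}\varphi\big)=k_0\int_{\partial\mathbb H}\varphi,\qquad\varphi\in C_c^\infty(B_1(0)).
\]
So $V=G_\infty-k_0\dist(\cdot,\mathbb H^c)$ satisfies
\begin{equation}\label{E:V}
\int V\triangle\varphi=-\epsilon\int_{F_\infty}G_\infty\,\partial_{11}\varphi .
\end{equation}

Thus $V$ is harmonic in $B_1(0)\setminus F_\infty$, and it vanishes outside $\mathbb H$. The set $B_{0.9}(0)\setminus F_\infty$ lies in one component of $B_1(0)\setminus F_\infty$, and it meets the exterior of $\mathbb H$. By unique continuation, $V=0$ on this set.

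Now choose $\varphi$ equal to $Y_1^2-Y_2^2$ near $B$, and supported in a small neighborhood of $B$. The left side of \eqref{E:V} is zero, so $G_\infty=0$ on $B$. Then \eqref{E:V} shows that $V$ is harmonic in a full neighborhood of $B$, whence $V=0$ on $B$. This says that $G_\infty=k_0\dist(\cdot,\mathbb H^c)>0$ on $B$, a contradiction. \qed

\section{Proof of Theorem \ref{T:translate}}

We will show that the measures $\omega_v$, stacked in a transversal direction, form an $A_\infty$ weight in $\R^n$. The first step is to compare nearby translates.

\begin{lemma}\label{L:compare}
If $r$ is small enough in terms of $D$ and $X_0$, and $|v-v'|\le r$, then $\omega_v(\Delta_r(Q))\approx\omega_{v'}(\Delta_r(Q))$ for all $Q\in\partial D$.
\end{lemma}

\begin{proof}
By doubling and passage to the limit, we may assume that $A$ is smooth. We may also take $v=0$ and, by Harnack's inequality, use the pole $X_0$ for both domains. Write $\Delta_s=\Delta_s(Q)$. Let $\omega_\Omega$ be the elliptic measure of $\Omega=D\cap(D+v')$ with pole $X_0$. Lemma \ref{L:bdry}(a), the maximum principle in $\Omega$ and doubling give
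\begin{equation}\label{E:mono}
\omega_\Omega(B_s(Q))\ls\min\{\omega(\Delta_s),\omega_{v'}(\Delta_s)\},\qquad r\le s\le2r_0 .
\end{equation}

Let $u=u_g$ in $D$, where $g$ is continuous and $\one_{\Delta_r}\le g\le\one_{\Delta_{2r}}$. Every $X\in\partial\Omega$ has $\delta(X)\le r$. Suppose that $s\le|X-Q|<2s$ and $10r\le s\le r_0$. Then Lemma \ref{L:bdry}(b), Harnack's inequality and Lemma \ref{L:bdry}(d) yield
\[
u(X)\ls(r/s)^{\gamma'}u(X_s(Q))\ls(r/s)^{\gamma'}\,\omega(\Delta_r)/\omega(\Delta_s).
\]
If $|X-Q|\ge r_0$, we get in the same way $u(X)\le C_Dr^{\gamma'}\omega(\Delta_r)$.

Now integrate $u$ against $\omega_\Omega$. Use $u\le1$ on $B_{Kr}(Q)$, the bounds above on the dyadic annuli outside it, and \eqref{E:mono}. We obtain
\[
\omega(\Delta_r)\le u(X_0)\le C\omega_{v'}(\Delta_{Kr})+\big(CK^{-\gamma'}+C_Dr^{\gamma'}\big)\omega(\Delta_r).
\]
For $K$ large and $r$ small the last term is absorbed. Doubling and symmetry finish the proof.
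\end{proof}

Fix a chart, with vertical direction $e_n$, and fix $v_0\in\R^n$. We use the subscript $h$ for objects attached to the domain $D+v_0+he_n$. Let
\[
\Pi(x,h,r)=\Delta(x,r)\times(h-r,h+r),
\]
and let $\Pi_0$ be a small box of this form centered on $\{h=0\}$. On $\Pi_0$ define the measure $\mu=\omega_h(dx)\,dh$. By Lemma \ref{L:compare},
\begin{equation}\label{E:mu}
\mu(\Pi)/|\Pi|\approx\theta_h(x,r),\qquad\Pi=\Pi(x,h,r).
\end{equation}
So $\mu$ is doubling. The function $k(x,h)=\liminf_j\theta_h(x,2^{-j})$ is measurable, and $k\,dx\,dh\le\mu$.

Let $\Pi=\Pi(x_0,h_0,r)$. Apply \eqref{E:logk} for each $h$ and average over $|h-h_0|<r$. The map $(x,h)\mapsto\hat x+v_0+he_n$ is bi-Lipschitz. Hence \eqref{E:mu} and Lemma \ref{L:square} give
\[
\fint_\Pi\Big|\log\frac{k}{\mu(\Pi)/|\Pi|}\Big|\ls1+\fint_{2\Pi}S_{Kr}(\hat x+v_0+he_n)^2\,dx\,dh\ls1 .
\]
By Lemma \ref{L:weight}, applied with boxes in place of balls, $\mu$ is an $A_\infty$ weight. It follows that $\omega_h=k(\cdot,h)\,dx$ in this part of the chart for almost every small $h$. It also follows that the integral of $k^{1+\epsilon}+k^{-\epsilon}$ over $\frac12\Pi_0$ is bounded uniformly in $v_0$. Integrating in $v_0$ and summing over a finite cover of $\partial D$ proves (i).

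For (ii) we need a version of Lemma \ref{L:entropy} for powers. It is proved in section 10.

\begin{lemma}\label{L:power}
Let $q<0$ or $q>1$, and let $0<\vartheta<1$. There is $\varrho=\varrho(n,\lambda,\vartheta)\in(0,\vartheta]$ with the following property. If $L\le\varrho$ and $A\in\BMO_\varrho$, then for $\Delta=\Delta(x_0,r)$ and $0<s\le r$, with $r$ small enough in terms of $D$, $X_0$, $\varrho_A$ and $\vartheta$,
\begin{align*}
\fint_\Delta\theta(x,s)^q\,dx\ls{}&\theta(x_0,r)^q+\vartheta\fint_{4\Delta}\theta(x,s)^q\,dx\\
&+\fint_{4\Delta}\int_{s/2}^{4r}\theta(x,t)^q\Big(\ba^2+\frac tr\Big)\frac{dt}t\,dx .
\end{align*}
\end{lemma}

Let $q=1+\epsilon$ or $q=-\epsilon$, and shrink $\Pi_0$ so that the lemma applies. For small $s$ put $w(x,h)=\theta_h(x,s)$ and $J(\Pi)=\fint_\Pi w^q$. By \eqref{E:mu} and doubling,
\begin{equation}\label{E:avg}
\theta_h(x,t)\approx\fint_{\Pi(x,h,t)}w,\qquad t\ge s/2 .
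\end{equation}

Let $\Pi=\Pi(x_0,h_0,r)$ with $r\ge s$, and average Lemma \ref{L:power} over $|h-h_0|<r$. By \eqref{E:cone}, \eqref{E:beta} and Lemma \ref{L:square},
\[
\Big(\ba_h(x,t)^2+\frac tr\,\one_{\{t<\vartheta r\}}\Big)\frac{dx\,dh\,dt}t
\]
is a Carleson measure on $4\Pi\times(0,4r)$, relative to $dx\,dh$, with norm $\ls\vartheta$. If $q>1$, we use \eqref{E:avg} and Carleson's embedding theorem in $L^q$. If $q<0$, we use $(\fint w)^q\le(\fint w^{q/2})^2$ and the embedding in $L^2$. In the remaining range $t\ge\vartheta r$ of the term $t/r$, we use doubling. The result is
\[
J(\Pi)\le C_\vartheta\,\theta_{h_0}(x_0,r)^q+C\vartheta J(8\Pi).
\]

By doubling, $\theta_{h_0}(x_0,r)^q\le C'r^{-\nu}$ for some $\nu=\nu(n,\lambda,q)>0$, with $C'$ independent of $s$ and $v_0$. If $r<s$, then directly $J(\Pi)\approx\theta_{h_0}(x_0,s)^q\le C'r^{-\nu}$.

Let $\Xi$ be the supremum of $r^\nu J(\Pi)$ over all boxes with $16\Pi\subset\Pi_0$. It is finite, since $w$ is bounded above and below. The box $8\Pi$ is covered by a bounded number of boxes $\Pi'$ of radius $r/2$ with $16\Pi'\subset16\Pi$. Therefore
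\[
\Xi\le C'C_\vartheta+C\vartheta\,\Xi,\qquad C=C(n,\lambda,q).
\]
Fix $\vartheta$ with $C\vartheta\le1/2$. Then $\Xi$ is bounded independently of $s$ and $v_0$. Letting $s\to0$ bounds the integral of $k^q$ over $\frac1{16}\Pi_0$, and (ii) follows as (i) did.

It remains to prove \eqref{E:loss}. Let $a=1+1/\epsilon$, the exponent dual to $1+\epsilon$. For almost every $v$, \eqref{E:moments} and H\"older's inequality show that $L^{ap}(\omega_v)\subset L^p(\sigma)$ and $L^{ap}(\sigma)\subset L^p(\omega_v)$ for all $p$. By Lemma \ref{L:bdry}(e) and the maximal theorem,
\[
\|Nu_g\|_{L^{p_1}(\sigma)}\le C_v\|M_{\omega_v}g\|_{L^{ap_1}(\omega_v)}\le C_v\|g\|_{L^{ap_1}(\omega_v)}\le C_v\|g\|_{L^{a^2p_1}(\sigma)} .
\]
This completes the proof. \qed

\section{Proof of Lemma \ref{L:square}}

There are $3^n$ dyadic grids such that every ball $B$ lies in a cube of comparable size from one of them. Fix one grid. For a cube $R$ in it, set
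\[
A_R=\frac1{W(R)}\int_RAW,\qquad d_R=\sum_{R'\text{ child of }R}(A_{R'}-A_R)\one_{R'} .
\]
The $d_R$ are orthogonal in $L^2(W)$ and have $W$-mean zero. On $R$ we have $A-A_R=\sum_{P\subseteq R}d_P$.

Let $B\subset R$ be of comparable size, and let $\eta$ be a test function in the definition of $\alpha(B)$. Subtracting a constant from $\eta$ on each $P$ gives
\[
\Big|\int(A-A_R)\eta W\Big|\ls\sum_{P\subseteq R}\Big(\frac{\ell(P)}{\ell(R)}\Big)^\gamma\|d_P\|_{L^2(W)}W(P)^{1/2}.
\]
By Cauchy--Schwarz and doubling,
\[
\alpha(B)^2\ls a_R:=\frac1{W(R)}\sum_{P\subseteq R}\Big(\frac{\ell(P)}{\ell(R)}\Big)^\gamma\|d_P\|^2_{L^2(W)} .
\]

Let $R_0$ be a cube of side length at most $Cr$, and put $\varrho=\varrho_A(C'r)$ with $C'$ large. We may assume that $\varrho>0$. Orthogonality, the reverse H\"older inequality for $W$ and the John--Nirenberg inequality give
\[
\sum_{R\subseteq R_0}a_RW(R)\ls\int_{R_0}|A-A_{R_0}|^2W\le\int_{R_0}\Big|A-\fint_{R_0}A\Big|^2W\ls\varrho^2W(R_0).
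\]

We now replace $W$ by Lebesgue measure. Let $R_i$ be the maximal cubes in $R_0$ for which $\sum_{R_i\subseteq R\subseteq R_0}a_R>K\varrho^2$. Their union has $W$-measure $\ls W(R_0)/K$. Since $W\in A_\infty$, we have $\sum|R_i|\le|R_0|/2$ when $K$ is large. The cubes not contained in any $R_i$ contribute at most $K\varrho^2|R_0|$ to $\sum a_R|R|$. Repeating the argument in each $R_i$, and iterating, we obtain
\[
\sum_{R\subseteq R_0}a_R|R|\le2K\varrho^2|R_0| .
\]
Finally, $S_r(Y)^2$ is at most a constant times the sum of $a_R$ over all cubes $R\ni Y$, from all the grids, with $\ell(R)\le Cr$. Integrating in $Y$ proves the lemma. \qed

\section{Proof of Lemma \ref{L:entropy}}

We flatten the boundary, replace the Green's function and the coefficients by smooth functions, and test the adjoint equation with a power of the smoothed Green's function divided by $t$.

Let $A'=(D\Phi)^{-1}(A\circ\Phi)(D\Phi)^{-T}$, and put
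\[
H=a'_{nn}\,(G\circ\Phi)\det D\Phi,\qquad P=A'/a'_{nn}.
\]
The matrix $P$ takes values in a compact convex set $\mathcal M\ni\Id$ of positive definite matrices whose last diagonal entry is $1$. By \eqref{E:green},
\begin{equation}\label{E:adj}
\int H\,(P:\nabla^2\varphi+b\cdot\nabla\varphi)=0,\qquad|b|\ls|\nabla^2\Phi|,
\end{equation}
for all $\varphi\in C_c^\infty(\R^n_+)$ supported in the region under consideration.

For $y=(x,t)$ let $I_y=B_{\kappa t}(y)$. The constant $\kappa<1/10$ is chosen so that $\Phi(5I_y)\subset B_{\delta(X)/8}(X)$, where $X=\Phi(y)$. On these balls we use the norms
\[
\|f\|_{j,I_y}=\sum_{i\le j}t^i\sup_{I_y}|\nabla^if| .
\]
By Lemma \ref{L:limit}, for each ball $I\subset5I_y$ of radius comparable to $t$,
\begin{equation}\label{E:H1}
H(I)\approx H(5I_y)\approx t^{n+1}\theta(x,t).
\end{equation}

We claim that there is a constant matrix $M=M_y\in\mathcal M$ such that, for all $\eta\in C_c^\infty(5I_y)$,
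\begin{align}
\Big|\int H(P-M)\eta\Big|&\ls\ba(y)H(5I_y)\|\eta\|_{1,5I_y},\label{E:H2}\\
\Big|\int H\,M:\nabla^2\eta\Big|&\ls\ba(y)H(5I_y)\,t^{-2}\|\eta\|_{3,5I_y}.\label{E:H3}
\end{align}
Let $M_0$ be the minimizer for $\alpha_D(X)$. Put $M'=D\Phi(y)^{-1}M_0D\Phi(y)^{-T}$ and $M=M'/m'_{nn}$. Then
\[
a'_{nn}(P-M)=(A'-M')-(a'_{nn}-m'_{nn})M .
\]
On $5I_y$, the difference $A'-M'$ is a constant linear function of $A\circ\Phi-M_0$, up to an error $O(\beta(y))$. So it suffices to estimate
\[
\int(A-M_0)\,(\eta\circ\Phi^{-1})\,\frac GW\,W .
\]
By the H\"older estimate for $G/W$, the function $(\eta\circ\Phi^{-1})G/W$ is $C\|\eta\|_{1,5I_y}(G/W)(X)$ times a test function in the definition of $\alpha_D(X)$. Since $(G/W)(X)\,W(B_{\delta(X)/2}(X))\approx H(5I_y)$, this proves \eqref{E:H2}. Then \eqref{E:H3} follows from \eqref{E:H2} and \eqref{E:adj}.

Fix a radial function $0\le\zeta_0\in C_c^\infty(B_1(0))$ with integral one and $\zeta_0(0)>0$. For $M\in\mathcal M$ let
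\[
\Theta_{M,t}(z)=\det(ctM^{1/2})^{-1}\zeta_0\big((ctM^{1/2})^{-1}z\big),
\]
with $c$ so small that $\Theta_{M,t}$ is supported in $B_{\kappa t}(0)$. For $y=(x,t)$ define
\[
\bar P(y)=\frac{(HP)*\Theta_{\Id,t}(y)}{H*\Theta_{\Id,t}(y)},\qquad\bar H(y)=H*\Theta_{\bar P(y),t}(y),\qquad\psi=\log\frac{\bar H}t .
\]
These functions are smooth, and $\bar P$ takes values in $\mathcal M$. Set $\psi^*(y)=\big(\fint_{2I_y}|t\nabla\psi|^2\big)^{1/2}$.

\begin{lemma}\label{L:smooth}
Let $y=(x,t)$ and $M=M_y$. For every $j$ and every $\eta\in C_c^\infty(I_y)$:
\begin{enumerate}[(a)]
\item $\bar H\approx t\,\theta(x,t)$ on $2I_y$, and $\|\bar H\|_{j,2I_y}\ls\bar H(y)$;
\item $\|\bar P-M\|_{j,2I_y}\ls\ba(y)$ and $t^2\|M:\nabla^2\bar H\|_{j,2I_y}\ls\ba(y)\bar H(y)$;
\item $\big|\int(HP-\bar H\bar P)\eta\big|\ls\ba(y)\bar H(y)\,t^n\|\eta\|_{3,I_y}$;
\item $\|t\nabla\psi\|_{j,I_y}\ls\min\{1,\ba(y)+\psi^*(y)\}$.
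\end{enumerate}
\end{lemma}

\begin{proof}
Rescale so that $y=(0,1)$ and $H(5I)=1$, where $I=I_y$, and write $\ba=\ba(y)$. At a point $z=(x',t')\in2I$, the numerator of $\bar P(z)-M$ and its derivatives are integrals of $H(P-M)$ against smooth functions supported in $5I$. So \eqref{E:H2} and \eqref{E:H1} give the first bound in (b). Part (a) then follows from \eqref{E:H1}.

Let $H_0=H*\Theta_{M,1}$. By \eqref{E:H3}, $\|M:\nabla^2H_0\|_{C^j(2I)}\ls\ba$. Let $E_M$ be the fundamental solution of $M:\nabla^2$. By the mean value property, $E_M*\Theta_{M,t'}=E_M$ outside $B_{\kappa t'}(0)$. Thus
\[
\Theta_{M,t'}-\Theta_{M,1}=M:\nabla^2\big(E_M*(\Theta_{M,t'}-\Theta_{M,1})\big),
\]
and the function in the outer parentheses is supported in $B_{2\kappa}(0)$ and jointly smooth in $t'$ and the space variable. By \eqref{E:H3}, the function $z\mapsto H*\Theta_{M,t'}(z)-H_0(z)$ is $O(\ba)$ in $C^j(2I)$. The kernel is also smooth in $M$, so replacing $M$ by $\bar P(z)$ costs another $O(\ba)$ in $C^j(2I)$. Hence
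\begin{equation}\label{E:H0}
\|\bar H-H_0\|_{C^j(2I)}\ls\ba ,
\end{equation}
which completes the proof of (b).

The kernel $\Upsilon=E_M-E_M*\Theta_{M,1}$ is integrable and supported in $B_\kappa(0)$, and $\eta-\Theta_{M,1}*\eta=M:\nabla^2(\Upsilon*\eta)$. By \eqref{E:H3},
\[
\Big|\int(H-H_0)\eta\Big|=\Big|\int H\,M:\nabla^2(\Upsilon*\eta)\Big|\ls\ba\|\eta\|_{C^3}.
\]
Now (c) follows from this, \eqref{E:H2}, \eqref{E:H0} and (b), because
\[
HP-\bar H\bar P=H(P-M)+(H-H_0)M+(H_0-\bar H)M+\bar H(M-\bar P).
\]

The bound by $1$ in (d) follows from (a). Let $c_0\approx1$ be the mean of $e^\psi$ over $2I$, and let $f(z)=\bar H(z)-c_0t'$. Then $M:\nabla^2f=M:\nabla^2\bar H$. By (b), interior estimates and Poincar\'e's inequality,
\[
\|f\|_{C^{j+1}(I)}\ls\ba+\|f\|_{L^2(2I)}\ls\ba+\psi^*(y).
\]
Since $\psi=\log(c_0+f/t')$, this proves (d).
\end{proof}

The next lemma contains the main computation. Let $q\le0$ or $q>1$, and put
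\[
F_q(\psi)=\frac{e^{q\psi}}{|q|}\quad(q\ne0),\qquad F_0(\psi)=-\psi,\qquad dm=e^{q\psi}\,\frac{dy}t .
\]
For a smooth function $\chi$ let $\chi^\sharp(y)=\sum_{j=1}^5t^j\sup_{B_{t/2}(y)}|\nabla^j\chi|$.

\begin{lemma}\label{L:basic}
Let $\chi\in C_c^\infty(\R^n_+)$, with $0\le\chi\le1$, be supported in $\{|x-x_0|\le2r,\ t\le2r\}$. Let $\Lambda\ls1$ be the supremum of $\ba+t|\nabla\psi|$ over $\{|x-x_0|<10r,\ t<10r\}$. Then
\[
\int F_q(\psi)\,\partial_t\chi\,dy\le C\int\big(\ba^2\chi+t|\nabla_x\chi|+\Lambda\chi^\sharp\big)\,dm .
\]
\end{lemma}

\begin{proof}
Put $\mathcal I=\int\chi|t\nabla\psi|^2\,dm$, and take $\varphi=\chi e^{(q-1)\psi}$ in \eqref{E:adj}. An integration by parts gives
\begin{equation}\label{E:identity}
\int\bar P\nabla\bar H\cdot\nabla\varphi=\mathcal E:=\int(HP-\bar H\bar P):\nabla^2\varphi+(Hb-\bar H\dv\bar P)\cdot\nabla\varphi .
\end{equation}

We first estimate $\mathcal E$. By invariance under dilations and horizontal translations, a constant multiple $\pi_y(z)$ of $\zeta_0((z-y)/\kappa t)$ satisfies $\int\pi_y(z)\,t^{-n}dy=1$ for all $z$. Insert this partition of unity in $\mathcal E$. Lemma \ref{L:smooth}(a)--(c) and \eqref{E:H1} give
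\[
|\mathcal E|\ls\int\ba(y)\bar H(y)\,t^{-2}\|t\nabla\varphi\|_{4,I_y}\,dy .
\]
By Lemma \ref{L:smooth}(d),
\[
\|t\nabla\varphi\|_{4,I_y}\ls e^{(q-1)\psi(y)}\big(\chi\,(\ba+\psi^*)+\chi^\sharp\big)(y).
\]
For $z\in2I_y$ we have $\chi(y)\le\chi(z)+C\chi^\sharp(y)$ and $\psi(y)=\psi(z)+O(1)$. So Fubini's theorem gives $\int\chi(\psi^*)^2dm\ls\mathcal I+\Lambda\int\chi^\sharp dm$. Hence, for any $\xi\in(0,1)$,
\begin{equation}\label{E:error}
|\mathcal E|\le\xi\,\mathcal I+C_\xi\int(\ba^2\chi+\Lambda\chi^\sharp)\,dm .
\end{equation}

Write the last column of $\bar P$ as $(\mathbf p,1)$. Since $\nabla\bar H=e^\psi(e_n+t\nabla\psi)$, the left side of \eqref{E:identity} is the sum of
\begin{align*}
I_1&=(q-1)\int\chi\,\bar P(t\nabla\psi)\cdot(t\nabla\psi)\,dm,\\
I_2&=\int e^{q\psi}\big((q-1)\chi\,\partial_t\psi+\partial_t\chi\big)\,dy,\\
I_3&=\int e^{q\psi}\big(t\bar P\nabla\psi\cdot\nabla\chi+\mathbf p\cdot\nabla_x\chi\big)\,dy,\\
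I_4&=(q-1)\int\chi\,e^{q\psi}\,\mathbf p\cdot\nabla_x\psi\,dy .
\end{align*}
Integrating by parts in $t$, we find that $I_2=q^{-1}\int e^{q\psi}\partial_t\chi$ if $q\ne0$, and $I_2=\int\psi\,\partial_t\chi$ if $q=0$. In all cases
\[
\operatorname{sgn}(q-1)\,(I_1+I_2)\ge c\,\mathcal I+\int F_q(\psi)\,\partial_t\chi\,dy .
\]
Clearly $|I_3|\ls\int(\Lambda\chi^\sharp+t|\nabla_x\chi|)\,dm$.

For $I_4$, write $e^{q\psi}\nabla\psi=\nabla f$. Insert the factor $1=\partial_tt$ and integrate by parts, first in $t$ and then in $x$:
\[
\int\chi\mathbf p\cdot\nabla_xf=\int t\,\big(\dv_x(\chi\mathbf p)\,\partial_tf-\partial_t(\chi\mathbf p)\cdot\nabla_xf\big).
\]
Since $t|\nabla\bar P|\ls\ba$, we get $|I_4|\ls\int(\ba\chi+\chi^\sharp)|t\nabla\psi|\,dm$. This is bounded by the right side of \eqref{E:error}. We choose $\xi$ small and absorb the terms containing $\mathcal I$.
\end{proof}

We can now prove Lemma \ref{L:entropy}. Let $\tau^*$ be a smooth function with $c\tau\le\tau^*\le\tau/4$ and $|\nabla^j\tau^*|\ls\tau^{1-j}$. One can take a small multiple of the regularized distance from $(x,0)$ to the epigraph of $\tau$. Let $f$ be smooth and non-decreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Let $\chi_1\in C_c^\infty(2\Delta)$ be a standard cutoff equal to $1$ on $\Delta$. Set
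\begin{equation}\label{E:chi}
\chi(x,t)=\chi_1(x)\big(f(t/\tau^*(x))-f(t/r)\big).
\end{equation}
Then $\chi^\sharp$ is supported in $\{|x-x_0|\le4r,\ t\le4r\}$, and $\chi^\sharp\ls t/r+\one_{\{t\approx\tau(x)\}}$. Hence $\int\chi^\sharp\,dy/t\ls|\Delta|$.

Apply Lemma \ref{L:basic} with $q=0$, and put $\Psi(x)=\log\big(\theta(x,\tau(x))/\theta(x_0,r)\big)$. The functions $\partial_t[f(t/\tau^*)]$ and $\partial_t[f(t/r)]$ are probability densities in $t$. By Lemma \ref{L:smooth}(a) and doubling, $\psi=\log\theta(x,\tau(x))+O(1)$ on the support of the first, and $\psi=\log\theta(x_0,r)+O(1)$ on the support of the second. Since $\ba$ is bounded, we obtain
\[
-\int\chi_1\Psi\,dx\le C|\Delta|+C\int_{2\Delta}\int_{\tau(x)}^r\ba^2\,\frac{dt}t\,dx .
\]
On the other hand, \eqref{E:fubini} and doubling give $\int_{2\Delta}\Psi^+\le\int_{2\Delta}e^\Psi\ls|\Delta|$. Since $|\Psi|=2\Psi^+-\Psi$, this proves \eqref{E:entropy}. \qed

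\section{Proof of Lemma \ref{L:power}}

We keep the notation of section 9 and assume that $L\le1$. The additional point is that $\Lambda$ is now small.

We claim that there is $j=j(n,\lambda,\vartheta)$ with the following property. Suppose that the box $\{|x'-x|<jt,\ 0<t'<jt\}$ lies in the region under consideration, and that $\ba\le1/j$ on it. Then $t|\nabla\psi(x,t)|\le\vartheta$.

If not, there is a counterexample for each $j$. Translate and dilate so that the point is $(0,1)$, and normalize so that $\theta_j(0,1)=1$. By doubling and Lemma \ref{L:smooth}(a), a subsequence of $\bar H_j$ converges in $C^2_{loc}(\R^n_+)$ to a function $u>0$. By Lemma \ref{L:smooth}(b), we may assume that $\bar P_j$ converges to a constant matrix $M$, and then $M:\nabla^2u=0$. Lemma \ref{L:smooth}(a) and \eqref{E:fubini} give
\[
\int_{|x|<R}u(x,t)\,dx\le C_R\,t,\qquad0<t<1\le R .
\]
So the boundary measure in the Herglotz representation of $u$ vanishes, and $u$ is a multiple of $t$. Hence $\nabla\psi_j(0,1)\to0$. This contradiction proves the claim.

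If $L\le\varrho$ and $A\in\BMO_\varrho$, then \eqref{E:alpha} and \eqref{E:beta} give $\ba\ls\varrho$ at small scales. By the claim, $\Lambda\le2\vartheta$ once $\varrho$ and $r$ are small enough.

Now apply Lemma \ref{L:basic} to the cutoff \eqref{E:chi} with $\tau^*\equiv s$. We have $e^{q\psi}\approx\theta(x,t)^q$, so
\[
\int F_q(\psi)\,\partial_t\chi\,dy\ge c\int_\Delta\theta(x,s)^q\,dx-C|\Delta|\,\theta(x_0,r)^q .
\]
The functions $\chi$ and $\chi^\sharp$ are supported in $\{|x-x_0|\le4r,\ s/2\le t\le4r\}$. Moreover
\[
t|\nabla_x\chi|\ls t/r,\qquad\Lambda\chi^\sharp\ls t/r+\vartheta\,\one_{\{t\le4s\}} .
\]
Inserting these bounds in Lemma \ref{L:basic}, and using $\theta(x,t)\approx\theta(x,s)$ for $s/2\le t\le4s$, gives the stated inequality. \qed

\end{document}
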